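\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\uH}{\underline H}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\Null}{\mathsf N}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sR}{\mathscr R}
\newcommand{\sU}{\mathscr U}
\newcommand{\sW}{\mathscr W}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
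\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Kato problem on abstract Wiener spaces]
{The Kato square root problem with measurable coefficients on abstract Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_V$ be the gradient on an abstract Wiener space in the direction of a closed operator $V$, and let $L=D_V^*B(x)D_V$ have bounded, measurable, coercive, complex coefficients. We prove that if $B(x)$ stays within bounded Hilbert--Schmidt distance of the scalar operators, then
$$\Dom(\sqrt L)=\Dom(D_V)\quad\text{with}\quad \|\sqrt Lf\|_2\eqsim\|D_Vf\|_2 .$$
Neither smallness nor regularity of the coefficients is assumed. The same estimate holds on $\R^n$ with constants independent of $n$. In particular, the Kato estimate for $-\dv b\nabla$ with complex scalar $b$ is dimension-free. The theorem fails for compact perturbations of the identity, even when $V=I$. For real coefficients we deduce that the Riesz transform $D_V/\sqrt L$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le2$.
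\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the Gaussian measure of an abstract Wiener space $(E,H,\mu)$, let $D$ be the Malliavin derivative, and put $D_V=VD$, where $V$ is a closed operator from $H$ into a Hilbert space $\uH$. We study the operators
$$L=D_V^*B(x)D_V$$
whose coefficients $B(x)\in\mathscr L(\uH)$ are bounded, coercive and merely measurable in $x\in E$. The Kato square root problem asks whether, in $L^2(E,\mu)$,
\begin{equation}\label{eq:kato}
\Dom(\sqrt L)=\Dom(D_V)\quad\text{with}\quad\|\sqrt Lf\|\eqsim\|D_Vf\| .
\end{equation}
Our main result (Theorem \ref{thm:main}) is that \eqref{eq:kato} holds, for every $V$, when
$$B(x)=b(x)I+K(x)$$
with $b$ scalar and $K$ bounded in Hilbert--Schmidt norm. Some condition of this kind is needed: \eqref{eq:kato} can fail when $V=I$, $b=1$, and $K(x)$ is compact and of small norm (Theorem \ref{thm:fail}).

For constant coefficients the problem is well understood. The case $V=I$, $B=I$ is the setting of Meyer's $L^p$-inequalities \cite{Me}, and general symmetric Ornstein--Uhlenbeck operators were treated in \cite{CG,Sh}. Maas and van Neerven \cite{MN} proved that for constant $B$ the estimate \eqref{eq:kato}, and its version in $L^p$ for $1<p<\infty$, is equivalent to the square root property of $V^*BV$ on $H$. Their proof rests on second quantisation, which is not available when $B$ depends on $x$.

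For measurable coefficients on $\R^n$, Kato's conjecture was proved by Coifman, McIntosh and Meyer \cite{CMM} for $n=1$, and by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT} for all $n$. There are extensions to Dirac operators \cite{AKM}, submanifolds \cite{Mo}, $A_2$-weights \cite{CR} and potentials \cite{Ba}. The argument of \cite{AHLMT} uses the doubling property, dyadic cubes, and a finite covering of the unit sphere of $\C^n$. Each of these makes the constants depend on $n$, and none has a counterpart on Wiener space. We therefore give a different proof, whose constants do not depend on the dimension (Theorem \ref{thm:eucl}). It does not use the theorem of \cite{AHLMT}, and contains it as a special case.

The proof is carried out on a torus and has three ingredients. First, in place of $L$ we study the self-adjoint operator $\Gamma^*\Gamma$, where $\Gamma G=(\dv BG,\curl G)$. Its resolvent, applied to the constant vector fields, gives test fields whose errors are square summable over the scales by the spectral theorem. Their local averages form a matrix which is coercive up to square summable errors, so that no covering of the sphere is needed. Secondly, band-limited functions take over the role of averages on cubes (Lemma \ref{lem:band}). Thirdly, we prove a Carleson embedding theorem that needs no doubling (Proposition \ref{prop:embed}). The central limit theorem then transfers the result to Wiener space.

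The Hodge--Dirac formalism is taken from \cite{AKM}. Comparing an operator with its action on constants is the Coifman--Meyer device used in \cite{AHLMT}. Replacing a nonsymmetric cell problem by a convex one which is monotone in the scale is an idea from quantitative homogenisation \cite[Chapter 10]{AKMo}. The use of the central limit theorem follows Gross \cite{Gr}, and the counterexample is built from that of McIntosh \cite{Mc}.

\section{Statement of the main results}\label{sec:main}

We write $\Dom(T)$, $\Null(T)$, $\Ran(T)$ for the domain, kernel and range of $T$. The symbol $\|\cdot\|$ denotes an $L^2$-norm, and $\|\cdot\|_\op$ an operator norm. The symbol $|\cdot|$ denotes the pointwise Hilbert norm; for operators and tensors this is the \emph{Hilbert--Schmidt} norm. Constants $0<\kappa\le\Lambda$ are fixed throughout. Unless stated otherwise, \emph{implied constants depend only on $\kappa$ and $\Lambda$}.

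The first two assumptions are those of \cite{MN}.

\medskip\noindent
{\bf Assumption (A1).} \emph{$\mu$ is a centred Gaussian Radon measure on a real Banach space $E$, with Cameron--Martin space $H$.}

\medskip\noindent
{\bf Assumption (A2).} \emph{$\uH$ is a real Hilbert space, and $V:\Dom(V)\subseteq H\to\uH$ is closed with dense domain.}

\medskip
Let $\phi_h$ be the Gaussian variable associated with $h\in H$. For a subspace $H_0\subseteq\Dom(V)$, let $\mathscr FC^1_{\rm b}(E;H_0)$ consist of the functions $f=\varphi(\phi_{h_1},\dots,\phi_{h_n})$ with $\varphi\in C^1_{\rm b}(\R^n)$ and $h_i\in H_0$, and put
$$D_Vf=\sum_i\partial_i\varphi(\phi_{h_1},\dots,\phi_{h_n})\,Vh_i .$$
On $\mathscr FC^1_{\rm b}(E;\Dom(V))$ this operator is closable from $L^2(E,\mu)$ to $L^2(E,\mu;\uH)$ (see \cite[Section 2]{MN}), and we keep the notation $D_V$ for its closure. From now on all spaces are complexified.

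Let $\sE(\kappa,\Lambda)$ be the class of Hilbert space operators $T$ such that
$$\Re\ip{Tu,u}\ge\kappa|u|^2\ \text{ for all }u,\qquad \|T\|_\op\le\Lambda,\qquad \inf_{z\in\C}|T-zI|\le\Lambda .$$
This class is convex, and stable under adjoints and compressions to subspaces.

\medskip\noindent
{\bf Assumption (A3).} \emph{$B:E\to\mathscr L(\uH)$ takes values in $\sE(\kappa,\Lambda)$, and $B(\cdot)u$ is strongly measurable for every $u\in\uH$.}

\medskip
For suitable $\kappa$ and $\Lambda$, this covers every bounded coercive scalar coefficient. It also covers coercive perturbations of these by bounded operators of bounded rank, whose ranges may vary with $x$. We let $L=D_V^*BD_V$ be the operator associated with the form $\int_E\ip{BD_Vf,D_Vg}\,d\mu$.

\begin{theorem}[Domain of $\sqrt L$]\label{thm:main}
Assume {\rm(A1)}, {\rm(A2)}, {\rm(A3)}. Then $\Dom(\sqrt L)=\Dom(D_V)$ and
$$\|\sqrt Lf\|\eqsim\|D_Vf\|,\qquad f\in\Dom(D_V).$$
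\end{theorem}

By a \emph{torus} we mean a space $\T=\prod_{\nu=1}^n\R/\ell_\nu\mathbb Z$ with a multiple of Lebesgue measure.

\begin{theorem}[Dimension-free Kato estimate]\label{thm:eucl}
Let $L=-\dv B\nabla$ on $\R^n$ or on a torus, where $B$ is measurable with values in $\sE(\kappa,\Lambda)$. Then $\Dom(\sqrt L)=W^{1,2}$ and $\|\sqrt Lf\|\eqsim\|\nabla f\|$, with constants independent of $n$ and of the side lengths.
\end{theorem}

\begin{theorem}[Compact perturbations]\label{thm:fail}
Assume {\rm(A1)} with $\dim H=\infty$, and let $0<\eps<1$. There is a strongly measurable real coefficient $B:E\to\mathscr L(H)$ such that each $B(x)-I$ is compact of norm at most $\eps$, and $L=D^*BD$ satisfies $\Dom(D)\not\subseteq\Dom(\sqrt L)$.
\end{theorem}

By contrast, for $V=I$ every constant coercive coefficient has the square root property \cite[Section 3.1]{MN}. We do not determine the largest operator ideal for which Theorem \ref{thm:main} holds.

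The main estimate is proved in Sections \ref{sec:Gamma}--\ref{sec:torus}. Theorems \ref{thm:main} and \ref{thm:eucl} are deduced in Section \ref{sec:proofs}, and Theorem \ref{thm:fail} is proved in Section \ref{sec:fail}.

\section{Consequences}

In this section (A1), (A2), (A3) are in force.

\subsection{Dependence on the coefficients}
The following is of interest already for real scalar coefficients, for which \eqref{eq:kato} itself is elementary.

\begin{corollary}
Let $B'$ be strongly measurable, with $\|B'(x)\|_\op\le1$ and $\inf_{c\in\C}|B'(x)-cI|\le1$ for all $x$. Put $L_z=D_V^*(B+zB')D_V$. For $f\in\Dom(D_V)$ the map $z\mapsto\sqrt{L_z}f$ is holomorphic on $|z|<\kappa/2$, and
$$\|\sqrt{L_z}f-\sqrt Lf\|\lesssim|z|\,\|D_Vf\| .$$
\end{corollary}

\begin{proof}
The coefficients $B+zB'$ take values in $\sE(\kappa/2,2\Lambda)$, and the resolvents of $L_z$ are holomorphic in $z$. Hence so is
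$$\frac2\pi\int_{1/m}^mL_z(I+t^2L_z)^{-1}f\,dt=\varphi_m(L_z)\sqrt{L_z}f,\qquad\varphi_m(\zeta)=\frac2\pi\int_{1/m}^m\frac{\sqrt\zeta\,dt}{1+t^2\zeta}.$$
On the right half-plane $|\varphi_m|\le\sqrt2$ and $\varphi_m\to1$. By von Neumann's inequality and Theorem \ref{thm:main}, these functions of $z$ are bounded by a multiple of $\|D_Vf\|$ and converge to $\sqrt{L_z}f$. Apply Vitali's theorem and the Schwarz lemma.
\end{proof}

\subsection{Riesz transforms in $L^p$}
The next proof combines Theorem \ref{thm:main} with the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}; see \cite{GM} for the classical Gaussian Riesz transform.

\begin{corollary}
Suppose that $B$ is real. For $f\in\Dom(D_V)$ and $\lambda>0$ we have $\lambda\,\mu(|D_Vf|>\lambda)\lesssim\|\sqrt Lf\|_1$. Moreover, with constants depending also on $p$,
$$\|D_Vf\|_p\lesssim\|\sqrt Lf\|_p\quad(1<p\le2),\qquad\|\sqrt Lf\|_p\lesssim\|D_Vf\|_p\quad(2\le p<\infty).$$
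\end{corollary}

\begin{proof}
Put $T=\sqrt L$. By Theorem \ref{thm:main} there is an $L^2$-bounded operator $\sR$ with $\sR T=D_V$ and $\sR=0$ on $\Null(T)$. The operators $\sR_\eps=D_V(\eps+T)^{-1}=\sR T(\eps+T)^{-1}$ are uniformly bounded and converge strongly to $\sR$ as $\eps\downarrow0$.

For real $u\in\Dom(D_V)$ the chain rule gives $D_Vu^+=\mathbf 1_{\{u>0\}}D_Vu$. Hence $D_Vu=0$ almost everywhere on $\{u=0\}$, and $e^{-tL}$ is positive \cite[Chapter 2]{Ou}. As $L^*\mathbf 1=0$, this semigroup is $L^1$-contractive, and by subordination so is $e^{-tT}$. If $u\in\Dom(T)$ and $s$ are real with $|s|\le1$ and $su=|u|$, then $\int s\,e^{-tT}u\,d\mu\le\int su\,d\mu$, and therefore $\int s\,Tu\,d\mu\ge0$.

Let $g\in L^2$ be real. The sum of $T$ and the subdifferential of the continuous convex function $\lambda\|\cdot\|_1$ is maximal monotone on real $L^2$ \cite[Chapter II]{Br}. Thus we can write
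$$g=(\eps+T)u+v,\qquad|v|\le\lambda,\quad uv=\lambda|u| .$$
Integration against $s=\operatorname{sgn}v$ gives $\|v\|_1\le\|g\|_1$. Since $\sR_\eps g=D_Vu+\sR_\eps v$,
$$\mu(|\sR_\eps g|>\lambda)\le\mu(u\ne0)+\lambda^{-2}\|\sR_\eps v\|^2\lesssim\lambda^{-1}\|g\|_1 .$$
So $\sR$ is of weak type $(1,1)$, and by interpolation it is $L^p$-bounded for $1<p\le2$. The same is true of the operator $\sR_*$ associated with $B^*$. The last estimate follows from the identity $\ip{\sqrt Lf,g}=\ip{BD_Vf,\sR_*g}$, which holds for $g$ in $\Null(L^*)+\Ran(\sqrt{L^*})$ and hence for all $g\in L^2$.
\end{proof}

\section{The operator $L$}\label{sec:L}

In this section $\sD$ is a closed, densely defined operator between Hilbert spaces, $B$ is an operator with $\Re B\ge\kappa$ and $\|B\|_\op\le\Lambda$, and $L=\sD^*B\sD$. Then $L$ is m-accretive, $L^*=\sD^*B^*\sD$, and $\Dom(L)$ is a core for both $\sD$ and $\sqrt L$. If $u\in\Dom(\sD)$ satisfies
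$$\ip{u,v}+t^2\ip{B\sD u,\sD v}=\ip{f,v}+t\ip{F,\sD v},\qquad v\in\Dom(\sD),$$
then the choice $v=u$ gives
\begin{equation}\label{eq:energy}
\|u\|+\|t\sD u\|\lesssim\|f\|+\|F\| .
\end{equation}
Put
$$q_L(f)=\Big(\int_0^\infty\|tL(I+t^2L)^{-1}f\|^2\,\frac{dt}t\Big)^{1/2}.$$
An m-accretive operator has a contractive $H^\infty$-calculus on the right half-plane, so McIntosh's square function theorem (see \cite[Sections 7.1 and 7.3]{Ha}) gives, with absolute constants,
\begin{equation}\label{eq:sq}
q_L(f)\eqsim\|\sqrt Lf\|,\qquad f\in\Dom(\sqrt L).
\end{equation}
Let $C(L)\in[0,\infty]$ be the least constant such that $q_L(f)\le C(L)\|\sD f\|$ for all $f\in\Dom(\sD)$. By Fatou's lemma it is enough to test this on a core for $\sD$.

\begin{lemma}\label{lem:dual}
If $C(L)+C(L^*)\lesssim1$, then $\Dom(\sqrt L)=\Dom(\sD)$ and $\|\sqrt Lf\|\eqsim\|\sD f\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:sq} and the core property, $\Dom(\sD)\subseteq\Dom(\sqrt L)$ with $\|\sqrt Lf\|\lesssim\|\sD f\|$, and likewise for $L^*$. For $f\in\Dom(L)$ we then have
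$$\kappa\|\sD f\|^2\le|\ip{\sqrt Lf,\sqrt{L^*}f}|\lesssim\|\sqrt Lf\|\,\|\sD f\|.$$
Since $\Dom(L)$ is a core for $\sqrt L$, the converse inclusion and estimate follow.
\end{proof}

\begin{lemma}\label{lem:strong}
If the operators $B_m$ satisfy the same bounds as $B$ and converge strongly to $B$, then $C(L)\le\liminf_mC(\sD^*B_m\sD)$.
\end{lemma}

\begin{proof}
Let $u=(I+t^2L)^{-1}f$, and define $u_m$ similarly. By \eqref{eq:energy},
$\|u_m-u\|\lesssim t\|(B_m-B)\sD u\|\to0$. As $tL(I+t^2L)^{-1}f=(f-u)/t$, Fatou's lemma applies.
\end{proof}

\section{The operators $\Gamma$ and $\Pi$}\label{sec:Gamma}

In Sections \ref{sec:Gamma}--\ref{sec:torus} we work on a torus $\T$ of dimension $n$, and $L=-\dv B\nabla$ with $B$ \emph{smooth} and $\sE(\kappa,\Lambda)$-valued. The scalar matrix nearest to $B$ in Hilbert--Schmidt norm is $bI$ with $b=\frac1n\tr B$. Hence
$$B=bI+K,\qquad|b|\le\Lambda,\quad|K|\le\Lambda .$$

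Put $R_t=(I-t^2\Delta)^{-1}$, acting componentwise. The norm $\|R_t^{1/2}\zeta\|$ is dual to $(\|v\|^2+\|t\nabla v\|^2)^{1/2}$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:energy2}
\|u\|+\|t\nabla u\|\lesssim\|R_t^{1/2}\zeta\|,\qquad u=(I+t^2L)^{-1}\zeta,\quad\zeta\in W^{-1,2}.
\end{equation}
For a vector field $G$ let $\curl G=(\partial_kG_l-\partial_lG_k)_{k<l}$. Then
\begin{equation}\label{eq:hodge}
-\Delta=-\nabla\dv+\curl^*\curl,\qquad\|\dv G\|^2+\|\curl G\|^2=\|\nabla G\|^2 .
\end{equation}
We define
$$\Gamma G=(\dv BG,\curl G)$$
on its maximal domain in $L^2(\T;\C^n)$. This operator is closed and its domain contains $W^{1,2}$. Let
$$\pi_t=(I+t^2\Gamma^*\Gamma)^{-1},\qquad\Pi=\begin{bmatrix}0&\Gamma^*\\-\Gamma&0\end{bmatrix}.$$
The operator $\Pi$ is skew-adjoint, and $\pi_t$, $t\Gamma\pi_t$, $(I+t\Pi)^{-1}$ are contractions.

For a scalar Lipschitz function $\phi$ we have $\Gamma(\phi G)-\phi\Gamma G=(\nabla\phi\cdot BG,\nabla\phi\wedge G)$. By this identity and its adjoint, multiplication by $\phi$ preserves $\Dom(\Pi)$, and pointwise
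\begin{equation}\label{eq:comm}
|\Pi(\phi U)-\phi\Pi U|\le(1+\Lambda)|\nabla\phi||U| .
\end{equation}

For $\Xi$ in the target space of $\Gamma$ we set
$$\sU_t\Xi=(\sY_t\Xi,\sZ_t\Xi)=(I+t\Pi)^{-1}(0,t\Xi).$$
Solving this system gives
\begin{equation}\label{eq:YZ}
\sZ_t=t(I+t^2\Gamma\Gamma^*)^{-1},\qquad\sY_t=-t\Gamma^*\sZ_t,\qquad\|\sU_t\Xi\|^2=\ip{t\sZ_t\Xi,\Xi}\le t^2\|\Xi\|^2 .
\end{equation}
For $G\in\Dom(\Gamma)$ we have
\begin{equation}\label{eq:UG}
\sU_t\Gamma G=(\pi_tG-G,\,t\Gamma\pi_tG),\qquad\|\sU_t\Gamma G\|\le\|G\| .
\end{equation}
We also need the smoothed first component, and put
$$\sW_t\Xi=(\sY_t\Xi,\ \sZ_t\Xi,\ R_t\sY_t\Xi,\ t\nabla R_t\sY_t\Xi).$$
Note that $\|\sW_t\Xi\|\le\sqrt2\,\|\sU_t\Xi\|$.

Let $e_1,\dots,e_n$ be the constant coordinate fields, and $\Xi^l=\Gamma e_l=(\dv Be_l,0)$.

\begin{lemma}\label{lem:local}
For all scalar Lipschitz functions $\phi$, all $\Xi$, and $t>0$,
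\begin{align}
\sum_l\|\sU_t(\phi\Xi^l)\|^2&\lesssim\|\phi\|^2+\|t\nabla\phi\|^2,\label{eq:HS}\\
\|\phi\sW_t\Xi-\sW_t(\phi\Xi)\|&\lesssim\big\||\sW_t\Xi|\,t\nabla\phi\big\| .\label{eq:loc}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta\in L^2$ and $u=(I+t^2L)^{-1}\zeta$. Then $(\zeta,0)=(u,0)-t^2\Gamma\nabla u$. By \eqref{eq:YZ}, \eqref{eq:UG} and \eqref{eq:energy2},
$$\|\sU_t(\zeta,0)\|\le t\|u\|+t^2\|\nabla u\|\lesssim\|tR_t^{1/2}\zeta\| .$$
We apply this to
$$\zeta=\phi\dv Be_l=\partial_l(\phi b)+\dv(\phi Ke_l)-\nabla\phi\cdot Be_l$$
and sum the squares over $l$. By Plancherel's theorem the three terms contribute at most $\|\phi b\|^2$, $\|\phi K\|^2$ and $\Lambda^2\|t\nabla\phi\|^2$. This proves \eqref{eq:HS}.

With $U=\sU_t\Xi$ we have
$$(I+t\Pi)\big(\phi U-\sU_t(\phi\Xi)\big)=t\big(\Pi(\phi U)-\phi\Pi U\big).$$
So \eqref{eq:comm} gives \eqref{eq:loc} for the first two components. Next let $Y=\sY_t\Xi$, $h=R_tY$ and $v=\phi h-R_t(\phi Y)$. Componentwise,
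$$(I-t^2\Delta)v=-t^2\nabla\phi\cdot\nabla h-t^2\dv(h\nabla\phi).$$
Hence $\|v\|+\|t\nabla v\|\lesssim\|(|h|+|t\nabla h|)\,t\nabla\phi\|$. Moreover,
$$\phi\,t\nabla h-t\nabla R_t(\phi Y)=t\nabla v-h\,t\nabla\phi .$$
As $R_t$ and $t\nabla R_t$ are contractions, the estimate for the first component allows us to replace $\phi Y$ by $\sY_t(\phi\Xi)$. This proves \eqref{eq:loc}.
\end{proof}

Let $Y_t$ and $Z_t$ be the matrix functions with columns $\sY_t\Xi^l$ and $\sZ_t\Xi^l$, and put
$$h_t=R_tY_t,\qquad w_t^2=1+\sum_l|\sW_t\Xi^l|^2=1+|Y_t|^2+|Z_t|^2+|h_t|^2+|t\nabla h_t|^2 .$$
We have no uniform pointwise bound for $w_t$. The next lemma is the substitute.

\begin{lemma}\label{lem:band}
There are $\delta\in(0,1]$ and $M\ge1$, depending only on $\kappa$ and $\Lambda$, with the following property. If $g$ has values in a finite dimensional Hilbert space and Fourier support in $\{|\xi|\le\delta/t\}$, then
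$$\|w_tg\|\le M\|g\| .$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local} there is $C_0=C_0(\kappa,\Lambda)\ge1$ such that
$$\|w_t\phi\|\le C_0\big(\|\phi\|+\|w_t\,t\nabla\phi\|\big)$$
for all scalar Lipschitz $\phi$. Let $\delta=1/(2C_0)$, and let $M_t$ be the best constant in the asserted inequality for scalar $g$. It is finite, since $w_t\in L^2$ and these $g$ form a finite dimensional space of trigonometric polynomials. This space is invariant under each $\partial_\nu$, so
$$\|w_t\,t\nabla g\|^2=\sum_\nu\|w_t\,t\partial_\nu g\|^2\le M_t^2\|t\nabla g\|^2\le M_t^2\delta^2\|g\|^2 .$$
Thus $M_t\le C_0+M_t/2$, and we may take $M=2C_0$. For vector-valued $g$, sum over the components.
\end{proof}

Let $P_t$ be the Fourier projection onto $\{|\xi|\le\delta/t\}$. Then
\begin{equation}\label{eq:P}
\|G-P_tG\|\le\delta^{-1}\|t\nabla G\| .
\end{equation}

\begin{lemma}\label{lem:principal}
For $G\in W^{1,2}(\T;\C^n)$ and $g=P_tG$,
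$$\|\pi_tG-g-Y_tg\|+\|t\Gamma\pi_tG-Z_tg\|\lesssim\|t\nabla G\| .$$
\end{lemma}

\begin{proof}
By \eqref{eq:P} we may assume that $G=g$. Put $U^l=\sU_t\Xi^l$. By \eqref{eq:UG} we have to estimate $\sum_lg_lU^l-\sU_t\Gamma g$. Its image under $I+t\Pi$ is
$$t\sum_l\big(\Pi(g_lU^l)-g_l\Pi U^l\big)-t\Big(0,\ \Gamma g-\sum_lg_l\Xi^l\Big).$$
By \eqref{eq:comm}, the Cauchy--Schwarz inequality and Lemma \ref{lem:band}, the first term has norm $\lesssim\|w_t\,t\nabla g\|\lesssim\|t\nabla g\|$. For the second,
$$\Gamma g-\sum_lg_l\Xi^l=\Big(b\dv g+\sum_l\nabla g_l\cdot Ke_l,\ \curl g\Big).$$
This has norm $\lesssim\|\nabla g\|$ by \eqref{eq:hodge} and the bound $|K|\le\Lambda$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $c_0=c_0(\kappa,\Lambda)>0$ such that
$$2c_0\|G\|^2\le\ip{\pi_tG,G}+\|t\nabla G\|^2,\qquad G\in W^{1,2}(\T;\C^n).$$
\end{lemma}

\begin{proof}
Let $u=t^2(I+t^2L)^{-1}\dv BG$ and $F=G+\nabla u$. By \eqref{eq:energy2} we have $\|u\|/t+\|\nabla u\|\lesssim\|G\|$. Also $t\Gamma F=(u/t,\,t\curl G)$. Put
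$$a^2=\ip{\pi_tG,G}=\|\pi_tG\|^2+\|t\Gamma\pi_tG\|^2\le\|G\|^2 .$$
Then
\begin{align*}
\|G\|^2&=\ip{G,F}+\ip{\dv G,u}\\
&=\ip{\pi_tG,F}+\ip{t\Gamma\pi_tG,t\Gamma F}+\ip{\dv G,u}\\
&\lesssim a\big(\|G\|+\|t\nabla G\|\big)+\|t\nabla G\|\,\|G\| .
\end{align*}
Since $a\le\|G\|$, it follows that $\|G\|\lesssim a+\|t\nabla G\|$.
\end{proof}

\section{Intermezzo: Carleson sequences}\label{sec:carleson}

Fix $\tau>0$ and let $t_j=2^{-j}\tau$ for $j\ge0$. We abbreviate $P_{t_j}$ to $P_j$, and similarly for the other objects depending on $t$. No constant will depend on $\tau$. For a sequence $G=(G_j)_{j\ge0}$ of vector fields in $W^{1,2}$ we put
$$\tn G^2=\big\|\sup_j|G_j|\big\|^2+\sum_j\|t_j\nabla G_j\|^2 .$$

\begin{definition}
A sequence $(a_j)_{j\ge0}$ of non-negative functions is a \emph{Carleson sequence} if, for all $i\ge0$ and all real Lipschitz functions $\phi$,
$$\sum_{j\ge i}\|a_j\phi\|^2\lesssim\|\phi\|^2+\sum_{j\ge i}\|w_j\,t_j\nabla\phi\|^2 .$$
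\end{definition}

\begin{proposition}[Carleson embedding]\label{prop:embed}
If $(a_j)$ is a Carleson sequence, then
$$\sum_j\|a_jP_jG_j\|^2\lesssim\tn G^2 .$$
\end{proposition}

\begin{proof}
Let $g_j=P_jG_j$. By \eqref{eq:P}, $\tn g\lesssim\tn G$. Define Lipschitz functions by $\rho_{-1}=0$ and
$$\phi_i=(|g_i|-\rho_{i-1})_+,\qquad\rho_i=(\rho_{i-1}^2+\phi_i^2)^{1/2}.$$
Then $|g_i|\le\rho_{i-1}+\phi_i\le\sqrt2\rho_i$ and $\rho_i\le\rho_{i-1}+\phi_i=\max(\rho_{i-1},|g_i|)$. Therefore
\begin{equation}\label{eq:stop}
|g_j|^2\le2\sum_{i\le j}\phi_i^2,\qquad\sum_i\phi_i^2\le\sup_j|g_j|^2 .
\end{equation}
On $[0,\infty)^2$ the functions $(s-\rho)_+$ and $(\rho^2+(s-\rho)_+^2)^{1/2}$ are $1$-Lipschitz in each of $\rho$ and $s$. By induction, $|\nabla\rho_i|$ and $|\nabla\phi_i|$ are at most $\sum_{r\le i}|\nabla g_r|$ almost everywhere. For $r\le i\le j$, Lemma \ref{lem:band} with $t=t_j$ applies to $\nabla g_r$. Hence
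$$\sum_{j\ge i}\|w_j\,t_j\nabla\phi_i\|^2\le M^2\sum_{j\ge i}t_j^2\Big(\sum_{r\le i}\|\nabla g_r\|\Big)^2\lesssim\Big(\sum_{r\le i}2^{r-i}\|t_r\nabla g_r\|\Big)^2 .$$
Using \eqref{eq:stop} and Young's inequality we conclude that
$$\sum_j\|a_jg_j\|^2\le2\sum_i\sum_{j\ge i}\|a_j\phi_i\|^2\lesssim\sum_i\|\phi_i\|^2+\sum_r\|t_r\nabla g_r\|^2\le\tn g^2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:seq}
\begin{enumerate}
\item[\rm(1)] For $F\in L^2(\T;\C^n)$ we have $\tn{(P_jF)_j}\lesssim\|F\|$.
\item[\rm(2)] Let $(W_r)$ be a finitely non-zero sequence in $L^2(\T;\C^n\otimes\C^n)$, and put $S_j=\sum_{r<j}(t_r\nabla R_r)^*W_r$. Then $\tn S^2\lesssim\sum_r\|W_r\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stein's maximal theorem \cite[Chapter III]{St} gives $\|\sup_{s>0}e^{s\Delta}|F|\,\|\le C\|F\|$ with an absolute constant. As $R_j$ is an average of the operators $e^{s\Delta}$,
\begin{equation}\label{eq:max}
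\big\|\sup_j|R_jF|\big\|\le C\|F\| .
\end{equation}
Part (1) follows, because Plancherel's theorem gives
$$\sum_j\|(P_j-R_j)F\|^2+\sum_j\|t_j\nabla P_jF\|^2\lesssim\|F\|^2 .$$

For (2) put $W_r'=(t_r\nabla R_r)^*W_r$ and $S_\infty=\sum_rW_r'$. By Plancherel's theorem, $\|S_\infty\|^2\lesssim\sum_r\|W_r\|^2$ and
$$\|(I-R_j)S_j\|\le\|t_j\nabla S_j\|\le\sum_{r<j}2^{r-j}\|W_r\|,\qquad\|R_jW_r'\|\le2^{j-r}\|W_r\| .$$
Since $S_j-R_jS_\infty=(I-R_j)S_j-\sum_{r\ge j}R_jW_r'$, Young's inequality gives
$$\sum_j\|t_j\nabla S_j\|^2+\sum_j\|S_j-R_jS_\infty\|^2\lesssim\sum_r\|W_r\|^2 .$$
It remains to apply \eqref{eq:max} to $S_\infty$.
\end{proof}

\section{The square function estimate on the torus}\label{sec:torus}

We keep the notation of the previous two sections.

\begin{proposition}\label{prop:carleson}
Both $(|Z_j|)$ and $(|t_j\nabla h_j|)$ are Carleson sequences, and
\begin{equation}\label{eq:Gammapi}
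\sum_j\|t_j\Gamma\pi_jG_j\|^2\lesssim\tn G^2 .
\end{equation}
\end{proposition}

\begin{proof}
We shall show that for all $\Xi$ and $i\ge0$,
\begin{align}
\sum_{j\ge i}\|\sZ_j\Xi\|^2&\lesssim\|\sU_i\Xi\|^2,\label{eq:a}\\
\sum_{j\ge i}\|t_j\nabla R_j\sY_j\Xi\|^2&\lesssim\|\sU_i\Xi\|^2 .\label{eq:b}
\end{align}
Each of these implies the corresponding Carleson property: take $\Xi=\phi\Xi^l$, sum over $l$, and use \eqref{eq:loc} on the left and \eqref{eq:HS} on the right.

\emph{Step 1.} The operators $\sZ_j$ are positive functions of $\Gamma\Gamma^*$, and $\sZ_{j+1}\ge\frac12\sZ_j$. By the resolvent identity,
\begin{equation}\label{eq:res}
t_j\sZ_j-t_{j+1}\sZ_{j+1}=\tfrac32\sZ_{j+1}\sZ_j\ge\tfrac34\sZ_j^2 .
\end{equation}
Summing over $j\ge i$ and using \eqref{eq:YZ} we obtain \eqref{eq:a}. So $(|Z_j|)$ is a Carleson sequence, and \eqref{eq:Gammapi} follows from Lemma \ref{lem:principal} and Proposition \ref{prop:embed}.

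\emph{Step 2.} We prove \eqref{eq:b} by duality. Let $(W_r)$ and $(S_j)$ be as in Lemma \ref{lem:seq}(2), with $W_r=0$ for $r<i$. By \eqref{eq:YZ} and \eqref{eq:res} we have $\sY_j\Xi\to0$ and $\sY_j-\sY_{j+1}=-\frac32\Gamma^*\sZ_{j+1}\sZ_j$. Hence, using \eqref{eq:UG},
\begin{align*}
\sum_r\ip{t_r\nabla R_r\sY_r\Xi,W_r}&=\sum_{j\ge i}\ip{(\sY_j-\sY_{j+1})\Xi,S_{j+1}}\\
&=-\frac32\sum_{j\ge i}\ip{\sZ_j\Xi,\,t_{j+1}\Gamma\pi_{j+1}S_{j+1}} .
\end{align*}
By \eqref{eq:a}, \eqref{eq:Gammapi} and Lemma \ref{lem:seq}(2), the modulus of the last sum is $\lesssim\|\sU_i\Xi\|(\sum_r\|W_r\|^2)^{1/2}$.
\end{proof}

Next we show that $\pi_t$ acts, in a weak sense, as multiplication by a bounded matrix. Let $\widetilde h_t(x)$ be the point nearest to $h_t(x)$ in the Hilbert--Schmidt ball of radius $2M$, and put
$$N_t=I+\widetilde h_t .$$
Nearest point projections onto closed convex sets are $1$-Lipschitz. Thus $N_t\in W^{1,2}$, $\|N_t(x)\|_\op\le1+2M$, and $|\nabla N_t|\le|\nabla h_t|$.

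\begin{proposition}\label{prop:N}
We have
\begin{equation}\label{eq:N}
\sum_j\|R_j^{1/2}(\pi_jG_j-N_jG_j)\|^2\lesssim\tn G^2 .
\end{equation}
If $\Re\ip{N_jG_j,G_j}\le c_0\|G_j\|^2$ for all $j$, then $\sum_j\|G_j\|^2\lesssim\tn G^2$.
\end{proposition}

\begin{proof}
Fix $j$, omit it from the notation, and put $g=PG$. Write
$$\pi G-NG=(\pi G-g-Yg)+N(g-G)+(Y-h)g+(h-\widetilde h)g .$$
The first two terms have norm $\lesssim\|t\nabla G\|$, by Lemma \ref{lem:principal} and \eqref{eq:P}. Since $Y-h=-t^2\Delta h$, the third equals
$$-\sum_\nu t\partial_\nu\big((t\partial_\nu h)g\big)+\sum_\nu(t\partial_\nu h)(t\partial_\nu g).$$
By Lemma \ref{lem:band} it follows that
$$\|R^{1/2}((Y-h)g)\|\le\big\||t\nabla h|\,g\big\|+M\|t\nabla g\| .$$
The fourth term is pointwise dominated by $|\psi|$, where $\psi=(|h|-2M)_+\,g$. Where $\psi\ne0$ we have $w\ge2M$. By Lemma \ref{lem:band} and \eqref{eq:P},
$$\|\psi\|\le\frac1{2M}\|wP\psi\|+\|\psi-P\psi\|\le\frac12\|\psi\|+\delta^{-1}\|t\nabla\psi\| .$$
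As $|t\nabla\psi|\le|t\nabla h||g|+w|t\nabla g|$, we get $\|\psi\|\lesssim\||t\nabla h|\,g\|+\|t\nabla g\|$. Altogether,
$$\eta_j:=\|R_j^{1/2}(\pi_jG_j-N_jG_j)\|\lesssim\big\||t_j\nabla h_j|\,P_jG_j\big\|+\|t_j\nabla G_j\| .$$
Now \eqref{eq:N} follows from Propositions \ref{prop:embed} and \ref{prop:carleson}.

Under the additional hypothesis, Lemma \ref{lem:lower} gives
\begin{align*}
c_0\|G_j\|^2&\le\Re\ip{\pi_jG_j-N_jG_j,G_j}+\|t_j\nabla G_j\|^2\\
&\le\eta_j\big(\|G_j\|+\|t_j\nabla G_j\|\big)+\|t_j\nabla G_j\|^2 .
\end{align*}
Hence $\|G_j\|\lesssim\eta_j+\|t_j\nabla G_j\|$, which proves the last assertion.
\end{proof}

The link with $L$ is provided by the following lemma.

\begin{lemma}\label{lem:test}
For $f\in W^{1,2}$, $\Phi\in\Dom(\Gamma)$ and $t>0$,
$$\|tL(I+t^2L)^{-1}f\|\lesssim\|t\Gamma\Phi\|+\|R_t^{1/2}(\nabla f-\Phi)\| .$$
\end{lemma}

\begin{proof}
Let $\Theta=-t(I+t^2L)^{-1}\dv B$. By \eqref{eq:energy2}, $\|\Theta\|_\op\lesssim1$ on $L^2$. Clearly $\|\Theta\Phi\|\le\|t\Gamma\Phi\|$. For $v\in W^{1,2}$ we have $\Theta\nabla v=tL(I+t^2L)^{-1}v$, and so $\|\Theta\nabla v\|\le2\|v\|/t$. It remains to estimate $\Theta W$ for $W=\nabla f-\Phi$. By \eqref{eq:hodge},
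$$W=R_tW-\nabla(t^2\dv R_tW)-t^2\curl^*R_t\curl\Phi .$$
Therefore
$$\|\Theta W\|\lesssim\|R_tW\|+\|t\dv R_tW\|+\|t\curl\Phi\|\lesssim\|R_t^{1/2}W\|+\|t\Gamma\Phi\|.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:torus}
For smooth $\sE(\kappa,\Lambda)$-valued coefficients on a torus, $C(L)\lesssim1$.
\end{theorem}

\begin{proof}
Let $f\in W^{1,2}$ and $F_j=P_j\nabla f$. With $\Re N_j=\frac12(N_j+N_j^*)$, define pointwise
$$T_j=(c_0I-\Re N_j)_+,\qquad X_j=(N_j+T_j)^{-1}F_j,\qquad G_j=T_jX_j .$$
The inverse exists and has operator norm at most $1/c_0$, because $\Re(N_j+T_j)\ge c_0I$. The positive part of a Hermitian matrix is its nearest point in the positive cone, so $|\nabla T_j|\le|\nabla h_j|$. Also $\|T_j(x)\|_\op\lesssim1$. By the product rule,
$$|X_j|+|G_j|\lesssim|F_j|,\qquad|\nabla X_j|+|\nabla G_j|\lesssim|\nabla h_j||F_j|+|\nabla F_j| .$$
Lemma \ref{lem:seq}(1) and Propositions \ref{prop:embed} and \ref{prop:carleson} now give
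$$\tn X+\tn G\lesssim\|\nabla f\| .$$

The vector $G_j(x)$ lies in the range of $T_j(x)$, on which $\Re N_j(x)\le c_0$. By Proposition \ref{prop:N}, $\sum_j\|G_j\|^2\lesssim\|\nabla f\|^2$.

We take $\Phi_j=\pi_jX_j$ as test fields. By \eqref{eq:Gammapi}, $\sum_j\|t_j\Gamma\Phi_j\|^2\lesssim\|\nabla f\|^2$. Since $F_j=N_jX_j+G_j$,
$$\nabla f-\Phi_j=(I-P_j)\nabla f+G_j+(N_jX_j-\pi_jX_j).$$
Using Plancherel's theorem for the first term and \eqref{eq:N} for the third, we obtain $\sum_j\|R_j^{1/2}(\nabla f-\Phi_j)\|^2\lesssim\|\nabla f\|^2$. By Lemma \ref{lem:test},
$$\sum_{j\ge0}\|t_jL(I+t_j^2L)^{-1}f\|^2\lesssim\|\nabla f\|^2 .$$
Finally, integrate over $\tau\in[s,2s]$ with respect to $d\tau/\tau$ and let $s\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:eucl}}\label{sec:proofs}

Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. For $\lambda_1,\dots,\lambda_d>0$ put $D_\lambda f=(\lambda_i\partial_if)_{i=1}^d$. In $L^2(\gamma_d)$ we have $D_\lambda^*\Phi=\sum_i\lambda_i(y_i\Phi_i-\partial_i\Phi_i)$.

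\begin{lemma}\label{lem:transfer}
Let $\sD$ be either $\nabla$ in $L^2(\R^d)$ or $D_\lambda$ in $L^2(\gamma_d)$. Let $L=\sD^*B\sD$ and $L_m=\sD_m^*B_m\sD_m$ be as in Section \ref{sec:L}, with $B$ a smooth matrix function. Suppose that $J_m:C_{\rm c}^\infty(\R^d)\to\Dom(\sD_m)$ are linear maps such that for every $f\in C_{\rm c}^\infty$:
\begin{enumerate}
\item[\rm(i)] $\|J_mf\|\to\|f\|$ and $\|\sD_mJ_mf\|\to\|\sD f\|$;
\item[\rm(ii)] there are $F_m\in\Dom(\sD_m^*)$ with
$$\|F_m-B_m\sD_mJ_mf\|+\|\sD_m^*F_m-J_mLf\|\to0 .$$
\end{enumerate}
Then $C(L)\le\liminf_mC(L_m)$.
\end{lemma}

\begin{proof}
Fix $t>0$. We first check that $(I+t^2L)C_{\rm c}^\infty$ is dense. A function $v$ orthogonal to it is smooth by elliptic regularity. Testing its equation with $\chi^2v$, for real $\chi\in C_{\rm c}^\infty$, gives $\|\chi v\|\lesssim t\|v\sD\chi\|$. Letting $\chi\uparrow1$ with $\|\sD\chi\|_\infty\to0$ we find $v=0$.

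Given $f\in C_{\rm c}^\infty$ and $\eps>0$, choose $u\in C_{\rm c}^\infty$ such that $r=f-u-t^2Lu$ has norm less than $\eps$. Let $F_m$ be associated with $u$ by (ii). The function $v_m=(I+t^2L_m)^{-1}J_mf-J_mu$ is the weak solution of
$$(I+t^2L_m)v_m=J_mr+t^2(J_mLu-\sD_m^*F_m)+t^2\sD_m^*(F_m-B_m\sD_mJ_mu).$$
By \eqref{eq:energy}, $\limsup_m\|v_m\|\lesssim\eps$. Also $\|(I+t^2L)^{-1}f-u\|\le\eps$ and $\|J_m(f-u)\|\to\|f-u\|$. As $\eps$ is arbitrary,
$$\|J_mf-(I+t^2L_m)^{-1}J_mf\|\to\|f-(I+t^2L)^{-1}f\| .$$
Fatou's lemma gives $q_L(f)\le\liminf_mq_{L_m}(J_mf)$. The result follows from (i), since $C_{\rm c}^\infty$ is a core for $\sD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eucl}]
Mollification preserves the class of $\sE(\kappa,\Lambda)$-valued coefficients. By Lemmas \ref{lem:dual} and \ref{lem:strong} it is therefore enough to prove $C(L)\lesssim1$ for smooth $B$. On a torus this is Theorem \ref{thm:torus}, and thus $C(L)\lesssim1$ holds there for measurable $B$ as well. On $\R^n$ we apply Lemma \ref{lem:transfer} with the tori $[-m,m)^n$. We let $B_m$ be the restriction of $B$, and $J_mf$ and $F_m$ the periodisations of $f$ and $B\nabla f$.
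\end{proof}

We now approximate $(\R^d,\gamma_d,D_\lambda)$ by product spaces. For $1\le i\le d$ choose a probability space $\Omega_i$ and a real function $\psi_i$ on it in one of two ways, the same for all $i$:
\begin{enumerate}
\item[(a)] $\Omega_i=\R/(2\pi/\lambda_i)\mathbb Z$ and $\psi_i(s)=\sqrt2\cos(\lambda_is)$;
\item[(b)] if the $\lambda_i$ are integers, $\Omega_i=(\R,\gamma_1)$ and $\psi_i$ is the normalised Hermite polynomial of degree $\lambda_i^2$.
\end{enumerate}
In both cases $\psi_i$ has mean $0$ and variance $1$, and $\partial^*\partial\psi_i=\lambda_i^2\psi_i$. On $\prod_i\Omega_i^m$ define $g=(g_1,\dots,g_d)$ by
$$g_i(x)=m^{-1/2}\sum_{l=1}^m\psi_i(x_{il}).$$
The gradients $\nabla g_i$ are pointwise orthogonal and almost everywhere non-zero. Hence $U(x)e_i=\nabla g_i(x)/|\nabla g_i(x)|$ defines a real isometry $U(x):\C^d\to\C^{dm}$ for almost all $x$.

\begin{lemma}\label{lem:clt}
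Let $B$ be a smooth matrix function on $\R^d$ with $\Re B\ge\kappa$ and $\|B\|_\op\le\Lambda$, and let $b$ be a continuous scalar function with the same bounds. Put
$$B_m=UB(g)U^*+b(g)(I-UU^*).$$
Then $C(D_\lambda^*BD_\lambda)\le\liminf_mC(\nabla^*B_m\nabla)$.
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:transfer} for $J_mf=f\circ g$. Put $r_i=|\nabla g_i|/\lambda_i$ and $r=\diag(r_i)$. The function $r_i^2$ is an average of $m$ independent copies of $(\psi_i'/\lambda_i)^2$, which has mean $1$ and finite variance. So $r_i^2\to1$ and $r_i\to1$ in $L^2$. Since
$$\nabla J_mf=Ur\,(D_\lambda f)(g),$$
condition (i) follows from the central limit theorem.

For (ii), let $\Phi=BD_\lambda f\in C_{\rm c}^\infty$ and
$$F_m=Ur\,\Phi(g)=\sum_i\lambda_i^{-1}\Phi_i(g)\nabla g_i .$$
Then $F_m-B_m\nabla J_mf=U(rB(g)-B(g)r)(D_\lambda f)(g)$ tends to $0$ in $L^2$. As $\nabla^*\nabla g_i=\lambda_i^2g_i$,
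$$\nabla^*F_m=\sum_i\lambda_i\big(g_i\Phi_i(g)-r_i^2(\partial_i\Phi_i)(g)\big).$$
The $L^2$-distance of this function to $(D_\lambda^*\Phi)(g)$ also tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} We claim that $C(D_\lambda^*BD_\lambda)\lesssim1$ for every measurable $\sE(\kappa,\Lambda)$-valued $B$ on $\R^d$. By Lemma \ref{lem:strong} we may take $B$ smooth. Apply Lemma \ref{lem:clt} in case (a), with $b=\frac1d\tr B$. Then
$$B_m-b(g)I=U\big(B(g)-b(g)I\big)U^*,$$
so $B_m$ takes values in $\sE(\kappa,\Lambda)$. The claim follows from Theorem \ref{thm:eucl} and \eqref{eq:sq}.

\emph{Step 2.} Since $\mu$ is Radon, $H$ is separable, and hence so is $\Dom(V)$ in the graph norm. Choose increasing finite dimensional real subspaces $H_n$ whose union is dense in $\Dom(V)$. Let $\mathscr V_n$ be the closure of $\mathscr FC^1_{\rm b}(E;H_n)$ in $\Dom(D_V)$. Approximating the vectors $h_i$ in a cylindrical function shows that $\bigcup_n\mathscr V_n$ is a core for $D_V$.

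Let $\mathscr F_n$ be the $\sigma$-algebra generated by $\{\phi_h:h\in H_n\}$, and let $L_n$ be the operator in $L^2(\mathscr F_n)$ associated with the restriction of our form to $\mathscr V_n$. Its coefficient $B_n$ is the conditional expectation, given $\mathscr F_n$, of the compression of $B$ to $VH_n$. So $B_n$ takes values in $\sE(\kappa,\Lambda)$.

By the singular value decomposition, $H_n$ has an orthonormal basis $(h_i)$ such that $Vh_i=\lambda_ie_i$ for $i\le d$, with $\lambda_i>0$ and $(e_i)$ orthonormal, and $Vh_i=0$ for $i>d$. In the coordinates $y_i=\phi_{h_i}$ we have $L_n=D_\lambda^*B_nD_\lambda$, where the variables $y_i$ with $i>d$ enter only as parameters. Step 1 and integration over these parameters give $C(L_n)\lesssim1$.

\emph{Step 3.} Let $f\in\mathscr V_{n_0}$. For $n\ge n_0$, the function $(I+t^2L_n)^{-1}f$ is the Galerkin approximation of $(I+t^2L)^{-1}f$ in $\mathscr V_n$. It converges to the latter by C\'ea's lemma. By Fatou's lemma,
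$$q_L(f)\le\liminf_nq_{L_n}(f)\lesssim\|D_Vf\| .$$
Thus $C(L)\lesssim1$. The same argument applies to the adjoint form, and Lemma \ref{lem:dual} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:fail}}\label{sec:fail}

We use Lemma \ref{lem:clt} to imitate an unbounded $V$ by variable coefficients.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
\emph{Step 1.} We begin with a finite dimensional form of the example in \cite{Mc}. Let $0<\eta<1$. We claim that $C(V\beta V)$ is unbounded as $V=\diag(\lambda_i)$ ranges over diagonal matrices with positive integer entries and $\beta$ over real matrices with $\|\beta-I\|_\op\le\eta$.

Let $T$ be the $d\times d$ matrix with $T_{jk}=1/(j-k)$ for $j\ne k$ and zero diagonal. By Hilbert's inequality $\|T\|_\op\le\pi$. Testing on a constant vector shows that its lower triangular part has norm at least $c\log d$. Let $\lambda_j=a^j$ with $a$ a positive integer, and put $S(z)=\sqrt{V(I+zT)V}$ for $|z|<1/\pi$. Differentiating $S(z)^2$ at $z=0$ gives $VS'(0)+S'(0)V=VTV$, that is,
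$$\big(S'(0)V^{-1}\big)_{jk}=\frac{\lambda_j}{\lambda_j+\lambda_k}\,T_{jk}.$$
As $a\to\infty$ this matrix tends to the lower triangular part of $T$. By Cauchy's estimate, for large $a$ there is $z$ with $|z|=\eta/\pi$ and $\|S(z)V^{-1}\|_\op\ge c'\eta\log d$. In view of \eqref{eq:sq}, this proves the claim with the complex matrix $\beta=I+zT$. To obtain a real matrix, regard $\beta$ and $V$ as operators on $\R^{2d}$. Their complexifications are simultaneously unitarily equivalent to $\beta\oplus\overline\beta$ and $V\oplus V$.

\emph{Step 2.} The operator $D_\lambda^*\beta D_\lambda$ acts on the linear functions as $V\beta V$. Hence $C(D_\lambda^*\beta D_\lambda)\ge C(V\beta V)$. Apply Lemma \ref{lem:clt} in case (b), with $b=1$. For every $N\ge1$ we obtain a dimension $n_N$ and a real measurable matrix function $B^{(N)}$ on $\R^{n_N}$ such that, in $L^2(\gamma_{n_N})$,
$$\|B^{(N)}(y)-I\|_\op\le\eps/N,\qquad C(\nabla^*B^{(N)}\nabla)\ge N .$$

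\emph{Step 3.} Split an orthonormal basis of $H$ into blocks of sizes $n_1,n_2,\dots$. Let $y^{(N)}(x)\in\R^{n_N}$ be the vector of the variables $\phi_h(x)$ with $h$ in the $N$-th block. These vectors are independent and standard Gaussian. Put
$$B(x)=\bigoplus_{N\ge1}B^{(N)}\big(y^{(N)}(x)\big).$$
Then $B(x)-I$ is compact and has norm at most $\eps$. On functions of $y^{(N)}$, the resolvents of $L=D^*BD$ and $\nabla^*B^{(N)}\nabla$ agree. Indeed, in the weak formulation a cylindrical test function may be replaced by its conditional expectation given $y^{(N)}$. It follows that $C(L)=\infty$.

Suppose that $\Dom(D)\subseteq\Dom(\sqrt L)$. The closed graph theorem gives $\|\sqrt Lf\|\le C(\|f\|+\|Df\|)$ for some $C$. Since $\sqrt L\,\mathbf 1=0$, the Gaussian Poincar\'e inequality improves this to $\|\sqrt Lf\|\le2C\|Df\|$. By \eqref{eq:sq} this contradicts $C(L)=\infty$.
\end{proof}

\end{document}
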